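# Spontaneous Demixing in a Trapped Bosonic Mixture with Harmonic Interactions: Exact Results

Claude

*Autonomous unpublished manuscript*

**Abstract.** The harmonic-interaction model of a two-species bosonic mixture is extended to a family of anharmonic two-dimensional traps. The forces remain pairwise, harmonic and translation invariant, although anisotropic. The ground state and its energy are obtained in closed form for all masses and particle numbers. Unlike its harmonically trapped predecessors, the model demixes spontaneously in concentric single-well traps. The threshold is found explicitly for a generic imbalanced mixture, and beyond it both species are shown to be twofold fragmented at the infinite-particle limit. The inter-species Schmidt spectrum is determined in both phases. At the threshold the entanglement entropy is $\frac14\ln N$ plus an explicit constant. The mean-field theory is solved as well and compared with the many-body one.

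## 1. Introduction

The harmonic-interaction model is the standard solvable description of trapped bosonic mixtures [1,2]. Alon and Cederbaum [3] used it to emulate demixing by moving the traps of the two species a distance $L$ apart, and obtained the energy, reduced density matrices and Schmidt decomposition. Later work treats fragmentation and further species [4–6]. All these ground states are Gaussian, and as pointed out in [3], the species cannot separate when $L=0$. Stronger repulsion merely makes the mixture unbound, so there is no miscible–immiscible transition. For general forces, see the rigorous treatment of miscible mixtures in [7].

Here we remove this limitation. We construct a model with harmonic two-body forces whose exact ground state undergoes a continuous demixing transition at $L=0$. It contains the model of [3] as a special case. The new ingredient is a transverse coordinate that carries an arbitrary anharmonicity of the trap but does not enter the pair correlations. This keeps the forces harmonic and translation invariant.

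The tools have a long history. Writing a Hamiltonian as a sum of squares around a pair-product state is classical [8], and has been developed for confined systems in [9–11]. There, an anharmonic trap generally produces pair forces that are not translation invariant. Ground states whose square is a classical Gibbs weight, and their entanglement, are studied on lattices in [12–14]. The weight found below is of Curie–Weiss type, and our analysis adapts ideas of [15,16] and the moment method of [17].

## 2. Theory and Properties

We take $N_\alpha\ge2$ bosons of mass $m_\alpha$, $\alpha=1,2$, moving in the plane $\mathbf r=(x,z)$, and set $\hbar=1$. Latin indices label particles, and on a species parameter they refer to the species of that particle. We write $N=N_1+N_2$, $M_\alpha=m_\alpha N_\alpha$, $M=M_1+M_2$ and $w_\alpha=M_\alpha/M$. The center of mass of species $\alpha$ along $x$ is $X_\alpha$.

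The Hamiltonian is

$$
\hat H=\sum_{i=1}^N\left[-\frac{\nabla_i^2}{2m_i}+V_i(\mathbf r_i)\right]+\sum_{i<j}\Big[\lambda_{ij}(x_i-x_j)^2-\eta\, m_im_jk_{ij}(x_i-x_j)(z_i-z_j)\Big],\tag{1}
$$

with the traps

$$
V_\alpha(x,z)=\frac{m_\alpha}{2}\Big[(\omega x-\eta z)^2+\big(u_\alpha'(z)-\eta x\big)^2\Big]-\frac12u_\alpha''(z).\tag{2}
$$

Here $\omega>0$ and $\eta$ is real. Each $u_\alpha$ is any smooth even function for which $u_\alpha'(z)/z$ increases strictly to infinity on $z>0$. The traps do not depend on the interactions, and $\hat H$ is invariant under inversion of all coordinates.

The simplest choice is $u_\alpha=\frac12\xi z^2+\frac14gz^4$ with $g>0$. The minimum of (2) over $x$ is then a cubic polynomial in $z^2$. Its nonconstant coefficients are positive if $\omega\xi>\eta^2$ and $m_\alpha(\omega\xi-\eta^2)^2>3g(\omega^2+\eta^2)$. In that case the trap is a single well.

The three strengths $\lambda_{11},\lambda_{22},\lambda_{12}=\lambda_{21}$ are free, subject only to the stability condition of [3]: the frequencies

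$$
\Omega_\alpha=\sqrt{\omega^2+\frac{2}{m_\alpha}(N_1\lambda_{\alpha1}+N_2\lambda_{\alpha2})},\qquad\Omega_{12}=\sqrt{\omega^2+\frac{2M\lambda_{12}}{m_1m_2}}\tag{3}
$$

must be real and positive. Inter-species repulsion along $x$ means $\Omega_{12}<\omega$. The remaining coefficients in (1) are fixed by

$$
Mk_{12}=Mk_{21}=\Omega_{12}-\omega,\qquad M_1k_{\alpha1}+M_2k_{\alpha2}=\Omega_\alpha-\omega.\tag{4}
$$

*For all these parameters, the unique ground state of (1) is $\Psi\propto e^{-W}$, where*

$$
W=\sum_im_i\Big[\tfrac12\omega x_i^2-\eta x_iz_i+u_i(z_i)\Big]+\frac12\sum_{i<j}m_im_jk_{ij}(x_i-x_j)^2,\tag{5}
$$

*and its energy is*

$$
E=\tfrac12\big[(N_1-1)\Omega_1+(N_2-1)\Omega_2+\Omega_{12}+\omega\big].\tag{6}
$$

To prove this, equip $\mathbb R^N$ with the scalar product $(a,b)=\sum_im_ia_ib_i$. For symmetric species-dependent coefficients $c$, let $(\mathsf T_ca)_i=\sum_jc_{ij}m_j(a_i-a_j)$. Then

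$$
(a,\mathsf T_cb)=\sum_{i<j}m_im_jc_{ij}(a_i-a_j)(b_i-b_j).\tag{7}
$$

All $\mathsf T_c$ share the following eigenvectors:

- Vectors supported on species $\alpha$ and summing to zero have eigenvalue $M_1c_{\alpha1}+M_2c_{\alpha2}$.
- The vector equal to $w_2$ on species 1 and $-w_1$ on species 2 has eigenvalue $Mc_{12}$.
- The constant vector has eigenvalue zero.

By (4), the matrix $\mathsf O=\omega+\mathsf T_k$ therefore has the eigenvalues $\Omega_1,\Omega_2,\Omega_{12},\omega$, and $\frac12\operatorname{tr}\mathsf O=E$. By (3), $\mathsf O^2=\omega^2+\mathsf T_c$ with $c_{ij}=2\lambda_{ij}/(m_im_j)$. Since $W=\frac12(x,\mathsf Ox)-\eta(x,z)+\sum_im_iu_i(z_i)$, we find

$$
\sum_i\frac{|\nabla_iW|^2-\nabla_i^2W}{2m_i}=\frac12(\mathsf Ox-\eta z,\mathsf Ox-\eta z)+\frac12\sum_i\Big[m_i(u_i'-\eta x_i)^2-u_i''\Big]-E
$$

$$
=\sum_iV_i(\mathbf r_i)+\frac12(x,\mathsf T_cx)-\eta(z,\mathsf T_kx)-E.
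$$

By (7), the two middle terms in the last line are the pair interactions of (1). Hence

$$
\hat H-E=\sum_i\frac{1}{2m_i}(-\nabla_i+\nabla_iW)\cdot(\nabla_i+\nabla_iW)\ge0.\tag{8}
$$

A Schrödinger operator with a continuous potential that is bounded below on $C_c^\infty$ is essentially self-adjoint there [18], so $\hat H$ is unambiguously defined. The function $e^{-W}$ is square integrable because $\mathsf O>0$ and $u_\alpha(z)/z^2\to\infty$. It solves $\hat H\Psi=E\Psi$ and has the bosonic symmetry. By (8), every eigenfunction of energy $E$ is annihilated by all $\nabla_i+\nabla_iW$ and is thus a multiple of $e^{-W}$. This completes the proof.

A displacement $L$ is easily included. Replace $W$ by $W-(b,x)$, with $b_1=\omega Lw_2(1-\omega/\Omega_{12})$ and $b_2=\omega L(w_2+w_1\omega/\Omega_{12})$. The vector $\mathsf Ob$ equals $0$ on species 1 and $\omega^2L$ on species 2. The same calculation then gives the ground state and energy of

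$$
\hat H_L=\hat H+\tfrac12M_2\omega^2(L^2-2LX_2)+\eta(b,z),\qquad E_L=E+\tfrac12Mw_1w_2\omega^2L^2\Big(1-\frac{\omega^2}{\Omega_{12}^2}\Big).\tag{9}
$$

For $\eta=0$ the $z$ motion decouples, and (9) is the model of [3]. From now on $\eta\ne0$ and, unless stated otherwise, $L=0$.

We turn to the reduced density matrices. Expanding the squares in (5) gives

$$
\Psi\propto e^{\frac12Y\cdot\kappa Y}\prod_i\phi_i(\mathbf r_i),\qquad\phi_\alpha^2\propto e^{-m_\alpha\Omega_\alpha(x-\eta z/\Omega_\alpha)^2}e^{-v_\alpha(z)}.\tag{10}
$$

Here $Y=(N_1X_1,N_2X_2)$, $\kappa_{\alpha\beta}=m_\alpha m_\beta k_{\alpha\beta}$ and $v_\alpha=2m_\alpha u_\alpha-m_\alpha\eta^2z^2/\Omega_\alpha$. The orbitals $\phi_\alpha$ are taken positive and normalized. Let $\langle\cdot\rangle_\alpha$ denote the average over $z$ with weight $e^{-v_\alpha}$. All properties are governed by the one-particle functions

$$
G_\alpha(t)=\ln\int e^{tx}\phi_\alpha^2\,d\mathbf r=\frac{t^2}{4m_\alpha\Omega_\alpha}+\ln\Big\langle\cosh\frac{\eta tz}{\Omega_\alpha}\Big\rangle_\alpha.\tag{11}
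$$

The exact joint probability density of the two centers of mass is

$$
P(X_1,X_2)\propto p_1(X_1)p_2(X_2)e^{Y\cdot\kappa Y},\qquad p_\alpha(X)=\frac{N_\alpha}{2\pi}\int d\theta\,\big[e^{G_\alpha(i\theta)-i\theta X}\big]^{N_\alpha},\tag{12}
$$

where $p_\alpha$ is the density of $X_\alpha$ in the uncorrelated state $\prod_i\phi_i$.

Define $Z_{N_1,N_2}(\tau)=\int dX_1dX_2\,p_1p_2\,e^{Y\cdot\kappa Y+\tau\cdot Y}$. Retain $l_\alpha<N_\alpha$ bosons of species $\alpha$, and let $y_\alpha$ and $y_\alpha'$ be the sums of their unprimed and primed $x$ coordinates. Integrating (10) over the other bosons gives the reduced density matrix, normalized to unity,

$$
\rho^{(l_1,l_2)}=\frac{Z_{N_1-l_1,N_2-l_2}\big(\kappa(y+y')\big)}{Z_{N_1,N_2}(0)}\,e^{\frac12(y\cdot\kappa y+y'\cdot\kappa y')}\prod_{i\ \mathrm{retained}}\phi_i(\mathbf r_i)\phi_i(\mathbf r_i').\tag{13}
$$

In the numerator, $\kappa$ and $\phi_\alpha$ keep their values for the full mixture. The number of integrations in (13) does not grow with $N$.

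To find the transition, we let $N\to\infty$ at fixed $n_\alpha=N_\alpha/N$ and fixed $N\lambda_{\alpha\beta}$. The frequencies (3), the orbitals $\phi_\alpha$ and $\bar m=M/N$ are then independent of $N$. With $I_\alpha(X)=\sup_t[tX-G_\alpha(t)]$, Appendix A shows that $P$ is proportional to $e^{-NF}$ up to a bounded prefactor, where

$$
F(X_1,X_2)=\sum_\alpha n_\alpha I_\alpha(X_\alpha)-\frac{Y\cdot\kappa Y}{N}=Q_0(X)+\sum_\alpha n_\alpha\big[I_\alpha(X_\alpha)-m_\alpha\Omega_\alpha X_\alpha^2\big].\tag{14}
$$

We have introduced, for $d=(d_1,d_2)$, the quadratic forms

$$
Q_d(X)=\bar m\Big[\omega(w_1X_1+w_2X_2)^2+w_1w_2\Omega_{12}(X_1-X_2)^2-\sum_\alpha w_\alpha d_\alpha X_\alpha^2\Big].\tag{15}
$$

In a harmonic trap only $Q_0$ is present, and the minimum of $F$ cannot leave the origin. In the present model the quadratic part of $F$ at the origin is $Q_\delta$, with $\delta_\alpha=\Omega_\alpha-1/[2m_\alpha G_\alpha''(0)]$, that is,

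$$
\frac1{\delta_\alpha}=\frac1{\Omega_\alpha}+\frac1{2m_\alpha\eta^2\langle z^2\rangle_\alpha}.\tag{16}
$$

We assume $\delta_\alpha<\omega$, so that neither species breaks the symmetry on its own. This holds whenever $\Omega_\alpha\le\omega$, and also for small $\eta$. The threshold $\Omega_c$ is defined by

$$
\boxed{\ \frac1{\omega-\Omega_c}=\frac{w_2}{\omega-\delta_1}+\frac{w_1}{\omega-\delta_2}\ }\tag{17}
$$

and satisfies $0<\Omega_c<\omega$. It thus lies on the repulsive side and strictly inside the region of stability. The following is proved in Appendices A and B.

*For $\Omega_{12}\ge\Omega_c$, the only minimum of $F$ is $X^*=0$, and the species are mixed. For $\Omega_{12}<\Omega_c$, there are exactly two global minima $\pm X^*$, with $X_1^*<0<X_2^*$, and the species are demixed. The centers of mass concentrate on these minima, and $X^*\to0$ as $\Omega_{12}\uparrow\Omega_c$.*

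The stationarity conditions of $F$ are

$$
X_\alpha=G_\alpha'(t_\alpha),\qquad t_\alpha=2m_\alpha\sum_\beta k_{\alpha\beta}M_\beta X_\beta.\tag{18}
$$

Let $t_\alpha^*$ correspond to $X^*$, and put $\psi_\alpha^\pm=\phi_\alpha\,e^{\pm t_\alpha^*x/2-G_\alpha(t_\alpha^*)/2}$. *For fixed $l_1,l_2$, in trace norm,*

$$
\rho^{(l_1,l_2)}\longrightarrow\frac12\sum_\pm\big(|\psi_1^\pm\rangle\langle\psi_1^\pm|\big)^{\otimes l_1}\otimes\big(|\psi_2^\pm\rangle\langle\psi_2^\pm|\big)^{\otimes l_2}.\tag{19}
$$

In the mixed phase and at the threshold, both species are fully condensed, as in the harmonic model [2]. In the demixed phase, species $\alpha$ has two macroscopic occupations per particle,

$$
\tfrac12\big[1\pm e^{-G_\alpha(t_\alpha^*)}\big],
$$

because $\langle\psi_\alpha^+|\psi_\alpha^-\rangle=e^{-G_\alpha(t_\alpha^*)}$. The one-particle densities remain inversion symmetric, while the inter-species pair density shows the two clouds on opposite sides.

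An infinitesimal displacement selects one arrangement: taking $N\to\infty$ and then $L\to0^\pm$ in (9) gives the centers of mass $\pm X^*$. In [3], the same limit gives zero. Furthermore, the excitation gap is $O(N^{-1/2})$ at the threshold and exponentially small in $N$ beyond it. Both statements are proved in Appendix B.

As an example, consider a balanced mixture in a common trap with the quartic $u$ given above, and write $\Omega_1=\Omega_2=\Omega$. Then $\Omega_c=\delta$, and (16) is evaluated with parabolic cylinder functions:

$$
\langle z^2\rangle=\frac{D_{-3/2}(\zeta)}{2\sqrt{mg}\,D_{-1/2}(\zeta)},\qquad\zeta=\Big(\xi-\frac{\eta^2}{\Omega}\Big)\sqrt{\frac mg}.
$$

Along the pathway $\lambda_{11}=\lambda_{22}=-\lambda_{12}$ one has $\Omega=\omega$. Increasing the repulsion then lowers $\Omega_{12}$ through a fixed threshold, in a fixed trap. By symmetry $X_1^*=-X_2^*$, and expanding (18) yields

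$$
(X_2^*)^2\sim\frac{12m\,G''(0)^4}{|G''''(0)|}\,(\Omega_c-\Omega_{12}).
$$

Within either arrangement, the spatial overlap of the two clouds, defined as in [3], is $S_{12}=e^{-G(t_2^*)}$.

The mean-field theory can be solved too. Take the expectation value of (8) in a product state with normalized orbitals $\psi_1,\psi_2$. By (10), $\nabla_iW$ depends on the other particles only through the centers of mass, whose fluctuations in this state are $O(N^{-1/2})$. The Gross–Pitaevskii energy per particle at the infinite-particle limit is therefore

$$
\varepsilon^{GP}=\frac12\sum_\alpha n_\alpha\Omega_\alpha+\sum_\alpha\frac{n_\alpha}{2m_\alpha}\Big\|\Big[\nabla-\nabla\ln\big(\phi_\alpha e^{t_\alpha x/2}\big)\Big]\psi_\alpha\Big\|^2.\tag{20}
$$

Here $t_\alpha$ is given by the second relation in (18), with $X_\beta=\int x|\psi_\beta|^2d\mathbf r$. The minimum of (20) equals $\lim E/N$. It is attained exactly when $\psi_\alpha\propto\phi_\alpha e^{t_\alpha x/2}$ and (18) holds.

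Thus *the mean-field ground states correspond to all stationary points of $F$, whereas the many-body ground state selects only its global minima.* For $\Omega_{12}\ge\Omega_c$ the two sets coincide. For $\Omega_{12}<\Omega_c$ the mixed solution $\phi_1,\phi_2$ stays degenerate with the demixed ones, although it is absent from (19). The limiting mean-field energy alone cannot decide whether this mixture demixes.

We finally treat the entanglement between the species. The maps

$$
U_\alpha f=\frac{f(X_\alpha)}{\sqrt{p_\alpha(X_\alpha)}}\prod_{i\in\alpha}\phi_\alpha(\mathbf r_i)
$$

are isometries from $L^2(\mathbb R)$ into the Hilbert spaces of the two species, and (10) and (12) give $\Psi=(U_1\otimes U_2)\sqrt P$. *For every $N_1,N_2$, the Schmidt coefficients of $\Psi$ are therefore the singular values of the kernel $\sqrt{P(X_1,X_2)}$.* Their limits are derived in Appendix C.

Away from the threshold, put $d_\alpha=\Omega_\alpha-1/[2m_\alpha G_\alpha''(t_\alpha^*)]$, which equals $\delta_\alpha$ in the mixed phase, and

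$$
\gamma=\frac{\sqrt{w_1w_2}\,|\omega-\Omega_{12}|}{\sqrt{(w_1\omega+w_2\Omega_{12}-d_1)(w_2\omega+w_1\Omega_{12}-d_2)}},\qquad q=\frac{\gamma}{1+\sqrt{1-\gamma^2}}.\tag{21}
$$

*In the mixed phase, the squared Schmidt coefficients converge to $(1-q^2)q^{2n}$, $n=0,1,\ldots$. In the demixed phase, each of these values is halved and occurs twice. The von Neumann entropy obeys*

$$
S\longrightarrow-\ln(1-q^2)-\frac{q^2\ln q^2}{1-q^2}+\begin{cases}0,&\Omega_{12}>\Omega_c,\\ \ln2,&\Omega_{12}<\Omega_c.\end{cases}\tag{22}
$$

For $\eta\to0$ one has $d_\alpha\to0$, and $q$ reduces to the Schmidt parameter of [3], up to its sign convention.

At the threshold, $Q_\delta$ is a perfect square, $Q_\delta=(X_1/\ell_1-X_2/\ell_2)^2$, where $\ell_1\ell_2<0$ and

$$
\ell_1^{-2}=\bar mw_1(w_1\omega+w_2\Omega_c-\delta_1),\qquad\ell_2^{-2}=\bar mw_2(w_2\omega+w_1\Omega_c-\delta_2).
$$

Let

$$
B=B_1+B_2,\qquad B_\alpha=\frac{n_\alpha\ell_\alpha^4\,|G_\alpha''''(0)|}{24\,G_\alpha''(0)^4}>0.
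$$

*At $\Omega_{12}=\Omega_c$, the variables $N^{1/4}X_\alpha/\ell_\alpha$ converge in distribution to one and the same variable $s$, with density proportional to $e^{-Bs^4}$, and*

$$
\boxed{\ S=\frac14\ln\frac NB+\ln\frac{\Gamma(5/4)}{\sqrt\pi}+\frac34+o(1).\ }\tag{23}
$$

In [3], the entanglement at fixed frequencies and mass fractions does not depend on $N$. Here it diverges with $N$ while all frequencies (3) stay finite and nonzero.

The coefficient $\frac14$ is that of the mutual information at a thermal mean-field transition [19]. It differs from the $\frac16$ of the Lipkin–Meshkov–Glick ground state [20]. The degeneracy in (20) is special to the solvable family, so we do not claim this coefficient for generic mixtures.

## 3. Concluding Remarks

A trapped mixture with harmonic, translation-invariant pair forces has been shown to possess a closed-form ground state that demixes spontaneously. The threshold, the limiting reduced density matrices, the mean-field solutions and the entanglement have been determined for unequal masses, populations and interactions, and for an infinite-dimensional family of traps. The model requires a second spatial dimension and an anisotropic force whose cross term is tied to the other couplings by (4). At finite $N$, the reduced density matrices are given by quadratures.

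Three directions seem natural. The first is the excitation spectrum, for which only upper bounds on the gap are obtained here. The second is mixtures of more species [5,6]: the derivation of (8) carries over with $\mathsf O$ the positive square root of their frequency matrix, but the phase diagram remains to be found. The third is the use of (6), (13) and (23) as benchmarks for many-body numerical methods across a symmetry-breaking transition.

## Appendix A. Distribution of the centers of mass and the minima of $F$

We drop the species index when treating one species. The letters $c$ and $C$ denote positive constants independent of $N$.

We first need a monotonicity property of $G$, closely related to the inequality of [16]. Let $\mu_{2n}=\langle z^{2n}\rangle$ and $\Gamma_0(s)=\langle\cosh sz\rangle=\sum_na_ns^{2n}$, where $a_n=\mu_{2n}/(2n)!$. Then

$$
\frac{\Gamma_0'(s)}{s\,\Gamma_0(s)}=\frac{\sum_nr_na_ns^{2n}}{\sum_na_ns^{2n}},\qquad\frac1{r_n}=\frac{(2n+1)\mu_{2n}}{\mu_{2n+2}}=\frac{\langle z^{2n+2}\,v'(z)/z\rangle}{\langle z^{2n+2}\rangle},\tag{A.1}
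$$

where the last step is an integration by parts.

Both $z^2$ and $v'(z)/z$ increase strictly with $|z|$, so their covariance is positive under each weight $z^{2n+2}e^{-v}$. Hence $r_n$ decreases strictly. In particular $r_1<r_0$, which means $\mu_4<3\mu_2^2$ and $G''''(0)<0$.

Applying $s\,d/ds$ to the first ratio in (A.1) gives twice the covariance of $n$ and $r_n$ under the weights $a_ns^{2n}$. This is negative for $s>0$. Being decreasing, the ratio is at most $2s^{-2}\ln\Gamma_0(s)$, which tends to zero because $v(z)/z^2\to\infty$.

By (11), $G'(t)/t$ therefore has a negative derivative for $t>0$ and falls from $G''(0)$ to $1/(2m\Omega)$. Equivalently, the even function $J(X)=I'(X)/X$ has a positive derivative for $X>0$ and rises from $1/G''(0)$ to $2m\Omega$. Near zero,

$$
I(X)=\frac{X^2}{2G''(0)}+\frac{|G''''(0)|}{24\,G''(0)^4}X^4+O(X^6).\tag{A.2}
$$

For real $a$, define $R(X)=I(X)-I(a)-\frac12J(a)(X^2-a^2)$. Since $R'(X)=X[J(X)-J(a)]$, the function $R$ is positive except at $\pm a$ and grows quadratically at infinity. For $a\ne0$, moreover, $R''(a)=aJ'(a)>0$. Together with (A.2), this gives

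$$
R(X)\ge c\,(|X|-|a|)^2\quad(a\ne0),\qquad R(X)\ge c\min(X^2,X^4)\quad(a=0).\tag{A.3}
$$

Next we estimate $p_\alpha$. Multiply the one-particle density by $e^{tx-G(t)}$, with $t=I'(X)$, so that its mean along $x$ becomes $X$. Then $p(X)=e^{-N_\alpha I(X)}p^{(t)}(X)$, where $p^{(t)}$ is the density of the center of mass for the tilted law.

By (10), the tilted law of $x$ is a convolution with a Gaussian of variance $1/(2m\Omega)$. Its characteristic function is thus bounded by $e^{-\theta^2/(4m\Omega)}$. Fourier inversion, the rescaling $\theta\to\theta/\sqrt{N_\alpha}$ and dominated convergence give

$$
p_\alpha=\sqrt{N_\alpha}\,f_{\alpha,N}\,e^{-N_\alpha I_\alpha},\qquad0<f_{\alpha,N}\le\sqrt{\frac{m_\alpha\Omega_\alpha}{\pi}},\qquad f_{\alpha,N}\to\sqrt{\frac{I_\alpha''}{2\pi}},\tag{A.4}
$$

with locally uniform convergence. Hence $P\propto f_{1,N}f_{2,N}e^{-NF}$.

Since $I(X)/X^2\to m\Omega$, equation (14) shows that $F$ grows like the positive definite form $Q_0$. Consequently, the probability outside any neighborhood of the global minima of $F$ is exponentially small in $N$.

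It remains to find these minima. Let $X^*$ be a stationary point of $F$. Form $R_\alpha$ with $a=X_\alpha^*$, and let $Q^*=Q_{\tilde d}$ with $\tilde d_\alpha=\Omega_\alpha-J_\alpha(X_\alpha^*)/(2m_\alpha)$. Then $F-\sum_\alpha n_\alpha R_\alpha-Q^*$ is constant. Stationarity implies $\nabla Q^*(X^*)=0$, and hence $Q^*(X^*)=0$. Therefore

$$
F(X)-F(X^*)=Q^*(X)+\sum_\alpha n_\alpha R_\alpha(X_\alpha).\tag{A.5}
$$

For $X^*=0$ we have $Q^*=Q_\delta$. With $e_\alpha=\omega-\delta_\alpha>0$, its determinant is

$$
\bar m^2w_1w_2\big[e_1e_2-(\omega-\Omega_{12})(w_1e_1+w_2e_2)\big].
$$

At $\Omega_{12}=\omega$ the form is positive definite. It is therefore positive definite for $\Omega_{12}>\Omega_c$, nonnegative of rank one at $\Omega_c$, and indefinite below $\Omega_c$.

If $\Omega_{12}\ge\Omega_c$, then for $X\ne0$

$$
X\cdot\nabla F=2Q_\delta(X)+\sum_\alpha n_\alpha X_\alpha R_\alpha'(X_\alpha)>0.
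$$

The origin is thus the only stationary point, and it is the minimum.

If $\Omega_{12}<\Omega_c$, a global minimum $X^*$ exists and is nonzero. The function $F$ consists of even functions of $X_1$ and of $X_2$, plus the term $2\bar mw_1w_2(\omega-\Omega_{12})X_1X_2$, whose coefficient is positive. Hence $X_1^*X_2^*\le0$, and stationarity excludes a vanishing component.

The matrix of $Q^*$ now has a positive off-diagonal entry and a null vector whose components have opposite signs. Its diagonal entries are therefore positive, and $Q^*$ is nonnegative of rank one. By (A.3) and (A.5), the only global minima are $\pm X^*$, and both are nondegenerate. By inversion symmetry, each carries limiting probability $\frac12$.

Finally, $F$ depends continuously on $\Omega_{12}$ and grows at infinity uniformly for $\Omega_{12}$ near $\Omega_c$. Every limit point of $X^*$ as $\Omega_{12}\uparrow\Omega_c$ thus minimizes $F$ at the threshold, and so is zero.

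## Appendix B. Reduced density matrices, displacement and gap at the infinite-particle limit

Integration by parts gives $\langle\Psi|\sum_i\mathbf r_i\cdot\nabla_iW|\Psi\rangle=N$. Since $u_\alpha'(z)/z\to\infty$,

$$
\sum_i\mathbf r_i\cdot\nabla_iW=(x,\mathsf Ox)-2\eta(x,z)+\sum_im_iz_iu_i'(z_i)\ge c\sum_ix_i^2-CN.
$$

Bosonic symmetry then yields $\langle\Psi|x_i^2|\Psi\rangle\le C$.

Fix the positions of all but the retained bosons, and let $Y''=Y-y$ be the corresponding coordinate sums. By (10), the retained bosons are in the pure state proportional to $e^{\frac12y\cdot\kappa y+y\cdot\kappa Y''}\prod\phi_i$. The matrix $\rho^{(l_1,l_2)}$ is the average, with weight $\Psi^2$, of the projector onto this state.

Now $\kappa=O(1/N)$, so $\kappa y\to0$ in probability by the bound just proved. By Appendix A, $\kappa Y$ concentrates at $\pm t^*/2$ with equal weights. Because the $\phi_\alpha$ have Gaussian decay, the projector is continuous in trace norm as a function of $(\kappa,\kappa Y'')$ near $\kappa=0$. This proves (19).

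A displacement replaces $F$ by $F_L=F-2\bar m\sum_\alpha w_\alpha b_\alpha X_\alpha$, and the centers of mass concentrate on the global minima of $F_L$. Comparing $X$ with $-X$ shows that these minima satisfy $\sum_\alpha w_\alpha b_\alpha X_\alpha\ge0$. As $L\to0$, their limit points minimize $F$. For $L>0$ and $\Omega_{12}<\omega$ we have $b_1<0<b_2$, which excludes $-X^*$. The case $L<0$ follows by inversion.

For an odd function $\chi$, the state $\chi(X_1)\Psi$ is bosonic and orthogonal to $\Psi$. By (8) and the variational principle,

$$
E_1-E\le\frac{\int\chi'(X_1)^2P\,dX_1dX_2}{2M_1\int\chi(X_1)^2P\,dX_1dX_2}.
$$

At the threshold, take $\chi=X_1$. Its second moment is at least $cN^{-1/2}$ by the limit law proved in Appendix C, so the gap is $O(N^{-1/2})$. In the demixed phase, take a smooth $\chi$ equal to $\operatorname{sgn}X_1$ for $|X_1|\ge|X_1^*|/2$. The numerator is then exponentially small, and the integral in the denominator tends to one.

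## Appendix C. Schmidt spectrum and entanglement entropy

We use three standard facts about the singular values $\sigma_0\ge\sigma_1\ge\cdots$ of integral kernels.

1. By Mehler's formula, a Gaussian kernel $e^{-(a_{11}X_1^2+2a_{12}X_1X_2+a_{22}X_2^2)}$ with positive definite form has $\sigma_n=\sigma_0q^n$, where $2q/(1+q^2)=|a_{12}|/\sqrt{a_{11}a_{22}}$. Linear terms in the exponent do not change $q$.
2. Multiplying a kernel by bounded functions of $X_1$ and of $X_2$ increases each $\sigma_n$ by at most the product of their bounds.
3. Singular values are continuous in the $L^2$ norm of the kernel, and $\sigma_{n+n'}(K+K')\le\sigma_n(K)+\sigma_{n'}(K')$.

In the mixed phase, (A.4), (A.5) and dominated convergence show that $\sqrt P$, after the unitary rescaling $X\to X/\sqrt N$, converges in $L^2$ to the normalized Gaussian $e^{-Q_\delta/2}$. Facts 1 and 3 give the stated limits, with $q$ as in (21).

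Moreover, $\sqrt P$ equals $\sqrt N\,e^{-NQ_\delta/2}$ times uniformly bounded functions of $X_1$ and of $X_2$. By fact 2, $\sigma_n\le Cq^n$ uniformly in $N$. The entropy therefore converges term by term, by dominated convergence.

In the demixed phase, split $\sqrt P$ into its restrictions to the four quadrants. In a given quadrant, let $\bar X$ be the point with $|\bar X_\alpha|=|X_\alpha^*|$. By (A.3)–(A.5), the restriction equals

$$
\sqrt N\,\exp\Big\{-\frac N2\big[Q^*(X)+c\,|X-\bar X|^2\big]\Big\}
$$

times uniformly bounded functions of $X_1$ and of $X_2$. This Gaussian has bounded norm and a Mehler parameter $\bar q<1$ independent of $N$. Facts 2 and 3 give $\sigma_{4n}(\sqrt P)\le C\bar q^{\,n}$.

In the two quadrants that do not contain $\pm X^*$, we have $Q^*(\bar X)>0$, and the norm is exponentially small. The other two restrictions are mirror images, with disjoint supports in each variable, so they form a direct sum. After translation and rescaling, each converges in $L^2$ to a Gaussian $e^{-Q_d/2}$ of squared norm $\frac12$. Here we used that the Hessian of $F$ at $X^*$ is twice the matrix of $Q_d$, with $d$ as in (21). This proves the doubling of the spectrum and, with the uniform bound, equation (22).

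At the threshold, set $h=N^{-1/4}$ and $X_\alpha=\ell_\alpha hs_\alpha$. By (A.4) and (A.5), $\sqrt P$ is proportional to

$$
K_h(s_1,s_2)=A_1(s_1)\,g_h(s_1-s_2)\,A_2(s_2),\qquad g_h(s)=\frac{e^{-s^2/(2h^2)}}{\sqrt{2\pi}\,h},
$$

where

$$
A_\alpha(s)^2=\frac{f_{\alpha,N}(\ell_\alpha hs)}{f_{\alpha,N}(0)}\,e^{-Nn_\alpha R_\alpha(\ell_\alpha hs)}.
$$

By (A.2)–(A.4), $A_\alpha^2\to e^{-B_\alpha s^4}$ locally uniformly, and $A_\alpha\le Ce^{-cs^2}$. Substituting $s_2=s_1+hs'$ and applying dominated convergence proves the limit law stated before (23).

Let $\tau_n=\sigma_n(K_h)^2$. For an integer $l\ge1$, the sum $\sum_n\tau_n^l$ is a cyclic integral over $2l$ variables, with factors $A_1^2$ and $A_2^2$ in alternation, linked by $g_h$. Write each variable other than the first as the first plus $h$ times a new variable. Dominated convergence gives

$$
h\sum_n\tau_n^l\longrightarrow\frac1{\sqrt{4\pi l}}\int e^{-lBs^4}ds=\frac1{2\pi}\iint\Phi^l\,ds\,dp,\qquad\Phi=e^{-Bs^4-p^2},\tag{C.1}
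$$

where $1/\sqrt{4\pi l}$ is the value at zero of the $2l$-fold convolution of $g_1$.

To pass from moments to the entropy, compare $K_h$ with $e^{-cs_1^2}g_h(s_1-s_2)e^{-cs_2^2}$. This kernel has operator norm at most one, and its Mehler parameter obeys $2q/(1+q^2)=1/(1+2ch^2)$. Hence $q\le e^{-c'h}$ for some $c'>0$, and fact 2 yields

$$
\tau_n\le Ce^{-2c'hn},\qquad h\sum_n\sqrt{\tau_n}\le C.\tag{C.2}
$$

The $\tau_n$ thus lie in a fixed compact interval. By the Weierstrass theorem, (C.1) extends from powers of $\tau$ to $\tau\varphi(\tau)$ for any continuous $\varphi$. By (C.2), the terms with $\tau_n\le\epsilon$ contribute at most $C\sup_{\tau\le\epsilon}\sqrt\tau\,|\ln\tau|$ to $h\sum_n\tau_n|\ln\tau_n|$. This vanishes as $\epsilon\to0$, so the convergence also holds for $\varphi=\ln$.

With $\mathcal Z=\iint\Phi\,ds\,dp=2\sqrt\pi\,\Gamma(5/4)B^{-1/4}$, we conclude that

$$
S=\ln\sum_n\tau_n-\frac{\sum_n\tau_n\ln\tau_n}{\sum_n\tau_n}=\ln\frac{\mathcal Z}{2\pi h}+\frac1{\mathcal Z}\iint(Bs^4+p^2)\,\Phi\,ds\,dp+o(1).
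$$

The average of $Bs^4+p^2$ equals $\frac14+\frac12$, and (23) follows.
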